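# Nearly Time Optimal Patchy Feedbacks: Sharp Complexity and Exact Steering

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a $C^2$ control system $\dot x=f(x,u)$, $u\in\mathbf U\subset\mathbb R^m$, Ancona and Bressan constructed a patchy feedback which steers a bounded set of controllable states into an $\varepsilon$-ball around the origin, in minimum time up to an error $\varepsilon$. We prove that Lipschitz continuity of $f$ suffices and that $O(\varepsilon^{-m-1})$ patches are enough, in any space dimension. For a finite control set, $O(\varepsilon^{-1})$ patches are enough. Both bounds are optimal in the class of Lipschitz systems. If the system is small-time locally controllable, we also construct a single patchy feedback which steers every controllable state exactly to the origin, in nearly minimum time.

## 1 - Introduction

This paper deals with the minimum time problem for a control system
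$$\dot x=f(x,u),\qquad x\in\mathbb R^n,\quad u(t)\in\mathbf U\subset\mathbb R^m. \tag{1.1}$$
One looks for a feedback $u=U(x)$ of simple structure, such that every solution of
$$\dot x=f(x,U(x)) \tag{1.2}$$
reaches the target in nearly optimal time. In general $U$ must be discontinuous. One way to handle the discontinuities is to use sampled or Euler solutions, as in [6, 9]. Another is to add memory to the controller: Prieur and Trélat [10] obtained quasi-optimal hybrid feedbacks for analytic driftless systems without singular minimizers.

Patchy feedbacks were introduced by Ancona and Bressan [1]. They are piecewise constant and have no memory. They admit Carathéodory solutions and are robust under perturbations [2, 4]. For $f\in C^2$, the main theorem of [3] gives a patchy feedback which steers a bounded set of controllable states into an $\varepsilon$-ball, with a time loss of at most $\varepsilon$. Bressan and Priuli [5] simplified the construction and extended it to running and terminal costs, still with $f$ of class $C^2$ in $x$. For stabilization with state constraints, see [11].

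The theorems in [3, 5] give no bound on the number of patches. Moreover, the feedback in [3] covers a bounded set and stops short of the origin. We address these points under the following assumptions.

**(H)** The map $f:\mathbb R^n\times\mathbf U\to\mathbb R^n$ is continuous. On every ball it is Lipschitz continuous in $x$, uniformly for $u\in\mathbf U$. Moreover,
$$|f(x,u)|\le c\,(1+|x|). \tag{1.3}$$

We write $x(t;y,u)$ for the trajectory starting at $y$ with measurable control $u(\cdot)$. The distance from a set $S$ is $d_S$. We set $B(S,r)\doteq\{d_S\le r\}$ and $B_r\doteq B(\{0\},r)$. The minimum time functions are
$$T_S(y)\doteq\inf\{t\ge0\,;\ x(t;y,u)\in S\text{ for some }u(\cdot)\},\qquad T\doteq T_{\{0\}}.$$

**Definition 1.1.** Let $G\subset\mathbb R^n$ be open, possibly empty. A *patchy feedback with exit set $G$* is a totally ordered family of *patches* $(\Omega_\alpha,v_\alpha)$ with the following properties. Each $\Omega_\alpha$ is a bounded open set with smooth boundary, and $v_\alpha\in\mathbf U$. The family is locally finite in $\Omega\doteq\bigcup_\alpha\Omega_\alpha$. The outer normal $\mathbf n_\alpha$ satisfies
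$$\langle f(x,v_\alpha),\mathbf n_\alpha(x)\rangle<0\qquad\text{for all }x\in\partial\Omega_\alpha\setminus\Big(G\cup\bigcup_{\beta>\alpha}\Omega_\beta\Big). \tag{1.4}$$
The feedback law is $U(x)\doteq v_{\alpha^*(x)}$, where $\alpha^*(x)\doteq\max\{\alpha\,;\ x\in\Omega_\alpha\}$. By a *solution* we mean a Carathéodory solution of (1.2) with values in $\Omega\setminus G$.

**Remark 1.1.** This is the notion of [1], in the form described in [3, Remarks 1.1 and 1.3], with Lipschitz vector fields allowed as in [5]. The patches provided by Theorem 1 for a connected target, and those provided by Theorem 3, are also connected.

To measure the size of the control set, let $M_R(h)$ be the least number $M$ for which there exist $u_1,\dots,u_M\in\mathbf U$ with
$$f(x,u)\in\operatorname{co}\{f(x,u_1),\dots,f(x,u_M)\}+B_h\qquad\text{for all }x\in B_R,\ u\in\mathbf U. \tag{1.5}$$
By (H) and the Arzelà–Ascoli theorem, this number is finite. As $h\to0$:

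- it stays bounded if $\mathbf U$ is finite, or if $f$ is affine in $u$ and $\mathbf U$ is a polytope;
- it is $O(h^{-m})$ if $\mathbf U$ is bounded and $f$ is locally Lipschitz on $\mathbb R^n\times\mathbb R^m$;
- it is $O(h^{-m/2})$ if $\mathbf U$ is a cube and $f\in C^2$, by multilinear interpolation on a grid.

**Theorem 1.** *Assume (H), and let $\tau,r>0$. There exist constants $C,R$ with the following property. For every nonempty compact set $S\subset B_r$ and every $\varepsilon\in\,]0,1]$, there is a patchy feedback with exit set $G=\{d_S<\varepsilon\}$ and with at most*
$$\frac C\varepsilon\,M_R\Big(\frac\varepsilon C\Big) \tag{1.6}$$
*patches, such that*

(i) *$\{T_S\le\tau\}\subset\Omega\cup G$;*

(ii) *every solution starting at a point $y\in\Omega\setminus\overline G$ reaches $\overline G=B(S,\varepsilon)$ within time $\min\{T_S(y),\tau\}$.*

The theorem in [3] is stated in terms of the value function
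$$V(y)\doteq\inf_{t,\,u(\cdot)}\{t+\varphi_\varepsilon(x(t;y,u))\}\le T(y),$$
where $\varphi_\varepsilon(x)=|x|^2/(\varepsilon^2-|x|^2)$ for $|x|<\varepsilon$ and $\varphi_\varepsilon=\infty$ elsewhere. It gives the arrival time $V(y)+\varepsilon$. Take $S=B_{\varepsilon'}$, with $\varepsilon'=\varepsilon\sqrt{(\tau+1)/(\tau+2)}$. Since $\varphi_\varepsilon>\tau+1$ outside $S$, we have $T_S(y)\le V(y)$ whenever $V(y)\le\tau$. Theorem 1, applied with tolerance $\varepsilon-\varepsilon'$, thus yields the following strengthening.

**Corollary.** *Let $\mathbf U$ be bounded, let $f$ be locally Lipschitz on $\mathbb R^n\times\mathbb R^m$ and satisfy (1.3), and fix $\tau>0$. For $\varepsilon\in\,]0,1]$ there is a patchy feedback with $O(\varepsilon^{-m-1})$ patches, defined on a neighborhood of $\{y\,;\ V(y)\le\tau,\ |y|\ge\varepsilon\}$, such that every solution starting at a point $y$ of this set reaches $B_\varepsilon$ within time $V(y)$.*

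The bound (1.6) has the right order. Let $\mathcal N(\mathbf V,\varepsilon)$ be the least number of closed balls of radius $\varepsilon$, centered in $\mathbf V$, that cover $\mathbf V$.

**Theorem 2.** *Let $\mathbf V\subset[0,1]^m$ be nonempty and compact, and let $\mathbf U\subset\mathbb R^m$ consist of two disjoint translates of $\mathbf V$. There is a bounded, locally Lipschitz system (1.1) on $\mathbb R^{m+2}$ with the following property. For $0<\varepsilon\le1/4$, let $N(\varepsilon)$ be the least number of patches in a feedback which steers every $y$ with $T(y)\le1$ into $B_\varepsilon$ within time $T(y)+\varepsilon$. Then, for constants $0<C'<C''$ independent of $\varepsilon$,*
$$C'\,\varepsilon^{-1}\mathcal N(\mathbf V,\varepsilon)\le N(\varepsilon)\le C''\,\varepsilon^{-1}\mathcal N(\mathbf V,\varepsilon).$$
*In particular, $N(\varepsilon)$ has order $\varepsilon^{-m-1}$ if $\mathbf V$ is a cube, and order $\varepsilon^{-1}$ if $\mathbf V$ is a point.*

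For exact steering we assume small-time local controllability.

**(H′)** $T(y)\to0$ as $y\to0$.

**Theorem 3.** *Assume (H) and (H′), and let $\omega:\,]0,\infty[\,\to\,]0,\infty[$ be any nondecreasing function. There is a patchy feedback with empty exit set and domain $\Omega=\{0<T<\infty\}$, such that every maximal solution starting at $y\in\Omega$ tends to the origin at a finite time*
$$t^*\le T(y)+\omega(T(y)).$$

For example, one feedback achieves $t^*\le\min\{T(y)+\varepsilon,\ (1+\varepsilon)T(y)\}$ for all controllable states at once.

**Remark 1.2.** The choice $\omega\equiv0$ is impossible. For $\dot x=u\in B_1\subset\mathbb R^2$ it would require uncountably many control values. Nor can (H′) be dropped. For the system
$$\dot x_1=1,\qquad\dot x_2=u-x_1,\qquad\dot x_3=\frac{x_2^2}{1+x_2^2},\qquad|u|\le1,$$
the only control steering $(-1,0,0)$ to the origin is $u(t)=t-1$, which no patchy feedback can generate.

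**Remark 1.3.** We count patches, and make no claim about the complexity of their shapes. The optimality in Theorem 2 refers to Lipschitz systems. For smooth systems, Remark 4.1 gives a weaker lower bound, and we do not determine the best exponent.

The main obstacle was pointed out in [3]. A trajectory may lose time whenever it is captured by a higher patch, and these losses add up. As in [3, 5], we arrange the patches in layers and use a function which decreases along the flow of every patch in a layer. In those papers this function approximates a semiconcave value function. Here semiconcavity is not available, and each layer must have thickness of order $\varepsilon$.

We use instead the volume of $\mathcal C\cap(\xi-\mathcal C)$, where $\mathcal C$ is a slightly enlarged cone of admissible space-time velocities. This set is a Macbeath region [7], and its use was suggested by the barrier functions of convex programming [8]. After a change of time variable, its volume is convex along every trajectory with constant control. Convexity implies that a trajectory which gains time inside a layer cannot lose it again. As a result, one patch for each layer and each control value in (1.5) is enough.

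## 2 - Preliminary results

We write $a^+\doteq\max\{a,0\}$. The first lemma is essentially contained in [1]. We include its short proof.

**Lemma 1.** *Under (H), every patchy feedback has the following properties.*

(i) *Along a solution, $t\mapsto\alpha^*(x(t))$ is nondecreasing and takes finitely many values on compact intervals.*

(ii) *A forward solution starts from every point of $\Omega\setminus\overline G$.*

(iii) *If there are finitely many patches, every solution can be continued either for all times or until it reaches $\overline G$.*

**Proof.** Consider a solution on $[a,b]$. It meets finitely many patches; let $\Omega_\alpha$ be the highest one. Once in $\Omega_\alpha$, the solution follows $f(\cdot,v_\alpha)$. At a first exit point we would have $\langle f(x,v_\alpha),\mathbf n_\alpha\rangle\ge0$, contrary to (1.4). Hence the times spent in $\Omega_\alpha$ form either $[a,b]$ or an interval $]t_\alpha,b]$. Repeating the argument on $[a,t_\alpha]$ proves (i).

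For (ii), take the largest $\alpha$ such that $\overline\Omega_\alpha$ contains the given point. By (1.4), the trajectory of $f(\cdot,v_\alpha)$ is a solution for small positive times.

For (iii), a solution on a bounded interval $[a,b[$ eventually has constant index $\alpha$. Its limit at $b$ lies outside $G$. By (1.4), it lies in $\Omega_\alpha$ or in a higher patch. If it is not in $\overline G$, then (ii) applies. $\square$

Next, let $z\mapsto F(z)\subset\mathbb R^n$ have nonempty compact convex values, and be $L$-Lipschitz in the Hausdorff distance. Given $\kappa>0$, define
$$\mathcal C_z\doteq\{(t,tv)\,;\ t\ge0,\ d_{F(z)}(v)\le\kappa\},\qquad\chi_z(\xi)\doteq\operatorname{meas}\big(\mathcal C_z\cap(\xi-\mathcal C_z)\big) \tag{2.1}$$
for $\xi\in\mathbb R^{1+n}$. Each $\mathcal C_z$ is a closed convex cone.

**Lemma 2.** *The function $\chi_z(\xi)$ is continuous in $(z,\xi)$, vanishes unless $\xi\in\mathcal C_z$, and is positively homogeneous of degree $n+1$ in $\xi$. Moreover:*

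(i) *$\chi_z(\xi+w)\ge\chi_z(\xi)$ for all $w\in\mathcal C_z$.*

(ii) *Let $\xi(\cdot)$ be a $C^1$ curve with $\xi'(q)\in\mathcal C_z$ for all $q$, and with $\xi'(q_2)-\xi'(q_1)\in\mathcal C_z$ for $q_1<q_2$. Then $q\mapsto\chi_z(\xi(q))$ is convex.*

(iii) *Let $\xi$ have first coordinate $t\ge0$. If $\sigma>0$ and*
$$d_{F(z')}(v)+\frac{2Lt\,|z-z'|}{\sigma}\le\kappa, \tag{2.2}$$
*then $\chi_{z'}(\xi+\sigma(1,v))\ge\chi_z(\xi)$.*

**Proof.** **1.** Let $I$ be the indicator function of $\mathcal C_z$, so that $\chi_z(\xi)=\int I(\zeta)I(\xi-\zeta)\,d\zeta$. Continuity follows by dominated convergence, since boundaries of convex sets have measure zero. The statements on the support and on homogeneity are immediate. Property (i) holds because $I(\zeta+w)\ge I(\zeta)$.

**2.** For $w,w'\in\mathcal C_z$, a change of variables gives
$$\begin{aligned}&\chi_z(\xi+w+w')-\chi_z(\xi+w)-\chi_z(\xi+w')+\chi_z(\xi)\\&\qquad=\int\big[I(\zeta+w)-I(\zeta)\big]\big[I(\xi-\zeta+w')-I(\xi-\zeta)\big]\,d\zeta\ \ge0.\end{aligned} \tag{2.3}$$
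Let $\xi_0,\xi_1,\xi_2$ be the points of the curve at three equally spaced, increasing parameter values. Then $w=\xi_1-\xi_0$ and $(\xi_2-\xi_1)-w$ lie in $\mathcal C_z$. By (i) and (2.3),
$$\chi_z(\xi_2)\ge\chi_z(\xi_0+2w)\ge2\chi_z(\xi_1)-\chi_z(\xi_0).$$
Together with continuity, this proves (ii).

**3.** Any $\zeta\in\mathcal C_z$ with first coordinate at most $t$ can be written as $\zeta'+(0,b)$, with $\zeta'\in\mathcal C_{z'}$ and $|b|\le Lt|z-z'|$. By (2.2),
$$\zeta+\tfrac\sigma2(1,v)=\zeta'+\tfrac\sigma2\big(1,\,v+2b/\sigma\big)\in\mathcal C_{z'}.$$
Apply this to both $\zeta$ and $\xi-\zeta$. It follows that translation by $\frac\sigma2(1,v)$ maps $\mathcal C_z\cap(\xi-\mathcal C_z)$ into $\mathcal C_{z'}\cap(\xi+\sigma(1,v)-\mathcal C_{z'})$. This proves (iii). $\square$

In the next two lemmas, $\delta>0$ is fixed and $g_1,\dots,g_M$ are bounded vector fields on $\mathbb R^n$, with Lipschitz constant $L\ge1$ and flows $\Phi^i_s$. The first lemma turns a function of time and state into a decreasing function of the state alone.

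**Lemma 3.** *Let $\Gamma:[0,\delta]\times\mathbb R^n\to\mathbb R$ be continuous, and let $q:[0,\delta]\to\mathbb R$ be continuous and strictly increasing. Assume:*

(A) *For all $i$ and $x$, the quantity $\Gamma(t,\Phi^i_{-t}x)$ is a concave function of $q(t)$.*

(B) *For every $(t,x)$ there is an $i$ such that $\Gamma(t-s,\Phi^i_sx)\le\Gamma^+(t,x)$ for all $s\in[0,t]$.*

*Given $\lambda>0$, set*
$$E\doteq\{x\,;\ \Gamma(0,x)\le\lambda\},\qquad W(x)\doteq\min_{0\le t\le\delta}\Big\{t+\frac\delta\lambda\,\Gamma^+(t,x)\Big\}.$$
*Then $W$ is continuous and nonnegative, and $W(x)\le\delta$ if $\Gamma(\delta,x)\le0$. Whenever $W(x)\le\delta$, there exist $i$ and $s_0\in[0,\delta]$ such that*
$$\Phi^i_{s_0}x\in E,\qquad s\mapsto W(\Phi^i_sx)+s\ \text{ is nonincreasing on }[0,s_0]. \tag{2.4}$$

**Proof.** Only (2.4) needs proof. Let $t_0$ be a minimizer in the definition of $W(x)$, so that $\Gamma^+(t_0,x)\le\lambda$. Choose $i$ by (B) at $(t_0,x)$, and write
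$$x(s)=\Phi^i_sx,\qquad w(s)=W(x(s))+s.$$
By (B), $x(t_0)\in E$ and $w(s)\le w(0)$ on $[0,t_0]$. Let $s_0\le t_0$ be the first time at which $x(s)\in E$.

Fix $0\le s_1<s_2\le s_0$. If $w(s_1)=w(0)$, then $w(s_2)\le w(s_1)$. Suppose instead that $w(s_1)<w(0)$. Let $t_1$ be a minimizer for $W(x(s_1))$, and put
$$\bar t=t_1+s_1\le w(s_1)<\delta,\qquad\gamma(s)=\Gamma(\bar t-s,x(s)),\quad s\in[0,\bar t\,].$$
Then
$$\bar t+\frac\delta\lambda\gamma^+(0)\ge w(0)>w(s_1)=\bar t+\frac\delta\lambda\gamma^+(s_1),$$
and hence $\gamma(0)>\gamma(s_1)$. By (A), $\gamma$ is concave after a monotone change of variable. Therefore $\gamma(s)\le\gamma(s_1)$ on $[s_1,\bar t\,]$.

In particular $\Gamma(0,x(\bar t\,))\le\gamma^+(s_1)\le\lambda$. Thus $x(\bar t\,)\in E$, which gives $\bar t\ge s_0\ge s_2$. We conclude that
$$w(s_2)\le\bar t+\frac\delta\lambda\gamma^+(s_2)\le w(s_1).\qquad\square$$

The last lemma produces the patches. Its proof is a smoothing argument, given in the Appendix.

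**Lemma 4.** *Let $W\ge0$ be continuous, and let $E$ be a compact subset of a nonempty open set $O$. Assume that every $x$ with $W(x)\le\delta$ satisfies (2.4) for some $i$ and some $s_0\in[0,\delta]$. Then, for every $\eta>0$, there exist bounded open sets $\Omega_1,\dots,\Omega_M$ with smooth boundaries such that:*

(i) *they cover $\{W\le\delta\}$;*

(ii) *$g_i$ points strictly inward on $\partial\Omega_i\setminus O$;*

(iii) *if a continuous curve avoids $O$ and consists of at most $M$ arcs, each being a trajectory of some $g_i$ contained in $\overline\Omega_i$, then its duration is at most $\delta+\eta$.*

*If $O$ is connected, each $\Omega_i$ can be chosen to be connected and to intersect $O$.*

## 3 - Proof of Theorem 1

We divide the argument into steps.

**1.** Set $R\doteq(r+2)e^{c(\tau+1)}$, and replace $f(x,u)$ by $f(\pi(x),u)$, where $\pi$ is the projection onto $B_R$. Both systems satisfy (1.3). Hence, for either system, a trajectory of duration at most $\tau+1$ which meets $B_{r+1}$ stays in $B_{R-1}$. In particular, $\min\{T_S,\tau+1\}$ is unchanged. Moreover, a feedback for the new system satisfying (ii) has $\Omega\subset B_{R-1}$, so it also works for the original system.

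We can thus assume that $f$ is bounded by some $L\ge1$ and is $L$-Lipschitz in $x$, on the whole space. The controls in (1.5) then work for all $x\in\mathbb R^n$.

Let $0<h\le\min\{1/(15L),\tau\}$, to be fixed in step 7. The constants $c_1,c_2,c_3$ below depend only on $n,L,\tau$. Set
$$\ell\doteq e^{L\tau},\qquad c_1\doteq2(n+1)^2+18\ell L^2,\qquad\delta\doteq\frac h{4c_1},\qquad p\doteq\lfloor\tau/\delta\rfloor-1. \tag{3.1}$$
Choose $M=M_R(h)$ controls as in (1.5), and put
$$g_i\doteq f(\cdot,u_i),\qquad F(z)\doteq\operatorname{co}\{g_1(z),\dots,g_M(z)\},\qquad\kappa\doteq6L^2h\le L.$$
Define $\mathcal C_z$ and $\chi_z$ by (2.1).

**2.** For $k=0,\dots,p$, let
$$\Delta_k(z)\doteq\inf_{u(\cdot)}d_S\big(x(k\delta;z,u)\big).$$
By Gronwall's lemma, $\Delta_k$ is $\ell$-Lipschitz. Also,
$$\Delta_{k+1}(z)=\inf_{u(\cdot)}\Delta_k\big(x(\delta;z,u)\big),\qquad\Delta_k\ge d_S-L\tau. \tag{3.2}$$
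For $t\in[0,\delta]$ define
$$\Psi_k(t,x)\doteq\max_{z\in\mathbb R^n}\ e^{-\Delta_k(z)/h^2}\,\chi_z(h+t,\,z-x). \tag{3.3}$$
Only points with $|z-x|\le2L(h+t)\le3Lh$ give a nonzero value. Hence the maximum is attained and $\Psi_k$ is continuous. Finally, set $q(t)\doteq h(1-e^{-t/h})$.

**Claim.** *The functions $\Psi_k$ have the following properties.*

(a) *For all $i$ and $x$, the quantity $\Psi_k(t,\Phi^i_{-t}x)$ is a convex function of $q(t)$.*

(b) *For every $(t,x)$ there is an $i$ such that*
$$\Psi_k(t-s,\Phi^i_sx)\ge\Big(1-\frac s{4\delta}\Big)\Psi_k(t,x)\qquad\text{for all }s\in[0,t].$$

(c) *$\Psi_k(\delta,x)\ge\Psi_{k+1}(0,x)$ for $k<p$.*

(d) *$\big|h^2\ln\Psi_k(0,x)+\Delta_k(x)\big|\le c_2h$.*

**3. Proof of (a).** Write $X(t)=\Phi^i_{-t}x$, fix $z$, and set $\xi(t)=(h+t,\,z-X(t))$. It suffices to show that $\chi_z(\xi(t))$ is convex in $q$. We may assume that it is not identically zero. Then $|z-X(t)|\le4Lh$ on all of $[0,\delta]$, so that $d_{F(z)}(g_i(X(t)))\le4L^2h$. Therefore
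$$P(t)\doteq\frac{d\xi}{dq}=e^{t/h}\big(1,\,g_i(X(t))\big)\in\mathcal C_z.$$
The map $t\mapsto g_i(X(t))$ is $L^2$-Lipschitz. Since $5L^2h\le\kappa$, for a.e. $t$ we also have
$$P'(t)=\frac{e^{t/h}}h\Big(1,\ g_i(X(t))+h\,\frac d{dt}g_i(X(t))\Big)\in\mathcal C_z.$$
Thus the increments of $P$ lie in $\mathcal C_z$, and Lemma 2(ii) applies.

**4. Proof of (b).** We may assume $\Psi_k(t,x)>0$. Let $z$ be a maximizer in (3.3), and let $\xi=(h+t,z-x)\in\mathcal C_z$. By Carathéodory's theorem,
$$\xi=(h+t)\sum_j\lambda_j\big(1,\,g_j(z)+b\big),\qquad|b|\le\kappa,$$
where the $\lambda_j\ge0$ sum to $1$ and at most $n+1$ of them are nonzero. Choose $i$ with $\lambda_i\ge1/(n+1)$, and set $\mathbf e=(1,g_i(z)+b)$. Then $\xi-\frac h{n+1}\mathbf e\in\mathcal C_z$.

Given $s\in\,]0,t]$, put $\mu=2(n+1)s/h\le1$. Then
$$(\xi-2s\,\mathbf e)-(1-\mu)\xi=\mu\Big(\xi-\frac h{n+1}\mathbf e\Big)\in\mathcal C_z.$$
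By Lemma 2(i) and homogeneity,
$$\chi_z(\xi-2s\,\mathbf e)\ge(1-\mu)^{n+1}\chi_z(\xi)\ge\Big(1-\frac{2(n+1)^2s}h\Big)\chi_z(\xi). \tag{3.4}$$

Now define
$$z'\doteq z+\big(\Phi^i_sx-x-s\,g_i(z)\big)-2sb,$$
so that
$$(h+t-s,\ z'-\Phi^i_sx)=\xi-2s\,\mathbf e+s\,(1,g_i(z)).$$
On $[0,s]$ the trajectory stays within distance $4Lh$ of $z$. Hence $|z'-z|\le4L^2hs+2\kappa s\le3\kappa s$. It follows that
$$d_{F(z')}(g_i(z))+\frac{4Lh\,|z-z'|}s\le3L\kappa s+12Lh\kappa\le15Lh\kappa\le\kappa.$$
The first coordinate of $\xi-2s\,\mathbf e$ lies in $[0,2h]$. Lemma 2(iii) therefore gives
$$\chi_{z'}(h+t-s,\ z'-\Phi^i_sx)\ge\chi_z(\xi-2s\,\mathbf e). \tag{3.5}$$
Moreover, $\Delta_k(z')\le\Delta_k(z)+18\ell L^2hs$, whence
$$e^{-\Delta_k(z')/h^2}\ge\Big(1-\frac{18\ell L^2s}h\Big)e^{-\Delta_k(z)/h^2}. \tag{3.6}$$
Use $z'$ as a competitor in (3.3). Since $c_1/h=1/(4\delta)$, the estimates (3.4)–(3.6) yield (b).

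**5. Proof of (c).** Given $z$ and a control $u(\cdot)$, let $z'=x(\delta;z,u)$ and $v=(z'-z)/\delta$. The trajectory stays within distance $L\delta$ of $z'$. By (1.5) and the convexity of $F(z')$,
$$d_{F(z')}(v)\le h+L^2\delta\le2L^2h.$$
Since $2Lh|z-z'|/\delta\le2L^2h$, Lemma 2(iii) gives $\chi_{z'}(h+\delta,z'-x)\ge\chi_z(h,z-x)$. Hence
$$\Psi_k(\delta,x)\ge e^{-\Delta_k(z')/h^2}\chi_z(h,z-x).$$
Taking the supremum over $u(\cdot)$ and $z$, and using (3.2), we obtain (c).

**6. Proof of (d).** We have $\chi_z(h,\cdot)\le h(4Lh)^n\le1$. Therefore
$$h^2\ln\Psi_k(0,x)\le-\Delta_k(x)+3\ell Lh.$$
For the lower bound, take $z=x+hg_1(x)$ and $\xi=(h,z-x)$. Then $d_{F(z)}(g_1(x))\le L^2h$. Hence $\mathcal C_z\cap(\xi-\mathcal C_z)$ contains all points $(t,\,tg_1(x)+w)$ with $0\le t\le h$ and $|w|\le h\min\{t,h-t\}$. These points fill a volume $a_nh^{2n+1}$, where $a_n>0$ depends only on $n$. Thus
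$$h^2\ln\Psi_k(0,x)\ge-\Delta_k(x)-\ell Lh+h^2\ln(a_nh^{2n+1}).$$
Since $h|\ln h|$ is bounded for $h\le1$, this proves (d), and completes the proof of the Claim.

**7.** Set $c_3\doteq c_2+L+4c_1\tau$. Fix
$$h\doteq\varepsilon/C_0,\qquad C_0\doteq\max\{15L,\ 1/\tau,\ c_2+c_3+1\},$$
and define
$$\theta_k\doteq2^ke^{-c_3/h},\qquad Y_k\doteq\{x\,;\ \Psi_k(0,x)\ge\theta_k\}.$$
By (d), on $Y_0$ we have $d_S\le(c_2+c_3)h<\varepsilon$. Also, $2^k\le e^{4c_1\tau/h}$ for $k\le p$. Using (d) again, we conclude that
$$Y_0\subset G,\qquad\{\Delta_k\le2L\delta\}\subset Y_k. \tag{3.7}$$

For $k<p$, define
$$\vartheta(t)\doteq1+\frac{q(t)}{q(\delta)},\qquad\Gamma_k(t,x)\doteq\vartheta(t)-\frac{\Psi_k(t,x)}{\theta_k}.$$
Since $\vartheta(0)=1$ and $\vartheta(\delta)=2$, property (c) gives
$$\{\Gamma_k(0,\cdot)\le0\}=Y_k,\qquad Y_{k+1}\subset\{\Gamma_k(\delta,\cdot)\le0\}. \tag{3.8}$$

By (a), $\Gamma_k$ satisfies condition (A) of Lemma 3. To check (B), note that $\vartheta'\ge e^{-\delta/h}/\delta\ge1/(2\delta)$. Given $(t,x)$, set $Z=\min\{\Psi_k(t,x)/\theta_k,\ \vartheta(t)\}\le2$. With $i$ as in (b), we find
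$$\Gamma_k(t-s,\Phi^i_sx)\le\vartheta(t)-\frac s{2\delta}-\Big(1-\frac s{4\delta}\Big)Z\le\vartheta(t)-Z=\Gamma_k^+(t,x).$$

**8.** We construct the patches by induction on $k=0,\dots,p-1$, starting from $O_0\doteq G$. Suppose that $O_k$ is an open set containing $Y_k$.

By (d) and (3.2), the sets $\{\Gamma_k(0,\cdot)\le\lambda\}$ are compact for $0<\lambda<1$. They decrease to $Y_k$ as $\lambda\downarrow0$, so one of them lies in $O_k$. Apply Lemma 3 with this $\lambda$, and then Lemma 4 with $O=O_k$ and $\eta=\delta^2/\tau$. We obtain sets $\Omega_{k,1},\dots,\Omega_{k,M}$, which we call the $k$-th layer. By (3.8) they cover $Y_{k+1}$. Put
$$O_{k+1}\doteq O_k\cup\bigcup_{i=1}^M\Omega_{k,i}.$$

Assign the control $u_i$ to $\Omega_{k,i}$. Order the patches by declaring $(k,i)<(k',i')$ if $k>k'$, or if $k=k'$ and $i<i'$. Lemma 4(ii) then implies (1.4). The number of patches is
$$pM\le\frac{4c_1C_0\tau}\varepsilon\,M_R(\varepsilon/C_0),$$
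which gives (1.6). If $S$ is connected, so is $G$. By induction, all the sets $O_k$ and all the patches can then be taken connected.

**9.** By Lemma 1(i), a solution visits the layers in order of decreasing $k$. While the $k$-th layer is active, the solution avoids $O_k$ and consists of at most $M$ arcs. By Lemma 4(iii), this phase lasts at most $\delta+\eta$. Hence, by Lemma 1(iii), every solution starting in $O_j\setminus\overline G$ reaches $\overline G$ within time
$$j(\delta+\eta)\le(j+1)\delta. \tag{3.9}$$
For $j=p$ this is at most $\tau$.

Now let $T_S(y)\le\tau$, and set $j=(\lfloor T_S(y)/\delta\rfloor-1)^+\le p$. Some trajectory from $y$ reaches $S$ at a time in $[j\delta,(j+2)\delta[$. Hence $\Delta_j(y)\le2L\delta$, and (3.7) gives $y\in Y_j\subset O_j$. This proves (i). If $y\notin G$, then $j\ge1$, and so $(j+1)\delta\le T_S(y)$. Together with (3.9), this proves (ii). $\square$

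## 4 - Proof of Theorem 2

**1.** Identify $\mathbf U$ with $\{-1,1\}\times\mathbf V$, and write $u=(w,v)$. Both $w$ and $v$ extend to bounded Lipschitz functions of $u\in\mathbb R^m$. For $x=(x_1,x_2,z)\in\mathbb R\times\mathbb R\times\mathbb R^m$, define
$$f(x,u)\doteq a\cdot(1,\,w,\,-v),\qquad a\doteq1-\min\Big\{\tfrac12,\ |x_2|+|z+x_1v|\Big\}. \tag{4.1}$$
For subsets of $\mathbb R^m$, multiplying the radius by a fixed constant changes the covering number by a bounded factor. Hence $M_R(\varepsilon/C)=O(\mathcal N(\mathbf V,\varepsilon))$, and the upper bound follows from Theorem 1.

**2.** Since $a\ge1/2$, we can use $\sigma=x_1$ as the independent variable:
$$\frac{dx_2}{d\sigma}=w,\qquad\frac{dz}{d\sigma}=-v,\qquad\frac{dt}{d\sigma}=\frac1a.$$
Consider the initial point $y=(-1,0,z_0)$, with $z_0\in\mathbf V$. Take $v\equiv z_0$, and let $w$ alternate in sign on $2j$ equal subintervals of $[-1,0]$. Then $z=-\sigma z_0$ and $|x_2|\le1/(2j)$, and the origin is reached at $\sigma=0$. Letting $j\to\infty$, and noting that $\dot x_1\le1$, we obtain $T(y)=1$.

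**3.** Consider a solution of a patchy feedback which goes from $y$ to $B_\varepsilon$ within time $1+\varepsilon$. It ends at some $\sigma\ge-\varepsilon$. Set $I=[-1,-1/2]$. Since $1/a\ge1+(1-a)$, we get $\int_I(1-a)\,d\sigma\le2\varepsilon$. On $I$ we have $|x_2|+|z+\sigma v|\le\frac12+2\sqrt m$. Therefore
$$\int_I\big(|x_2|+|z+\sigma v|\big)\,d\sigma\le\bar\varepsilon\doteq2(1+4\sqrt m)\,\varepsilon. \tag{4.2}$$
From the identity $\frac d{d\sigma}(z/\sigma)=-(z+\sigma v)/\sigma^2$ we deduce $|z/\sigma+z_0|\le4\bar\varepsilon$ on $I$. Consequently,
$$\int_I|v-z_0|\,d\sigma\le\int_I\frac{|z+\sigma v|}{|\sigma|}\,d\sigma+\int_I\Big|\frac z\sigma+z_0\Big|\,d\sigma\le4\bar\varepsilon.$$
Thus $|v-z_0|\le16\bar\varepsilon$ on a subset of $I$ of measure at least $1/4$.

By Lemma 1(i), this subset consists of $J$ intervals on which $J$ different patches are active. Let $l_1,\dots,l_J$ be their lengths. On each interval, $x_2$ is affine with slope $\pm1$. Hence (4.2) and the Cauchy–Schwarz inequality give
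$$\bar\varepsilon\ge\frac14\sum_{j=1}^Jl_j^2\ge\frac1{64J}.$$
So at least $1/(64\bar\varepsilon)$ patches carry a control with $|v-z_0|\le16\bar\varepsilon$.

**4.** Let $z_0$ range over a maximal subset of $\mathbf V$ whose points have mutual distances greater than $32\bar\varepsilon$. The corresponding families of patches are disjoint. Therefore
$$N(\varepsilon)\ge\frac{\mathcal N(\mathbf V,32\bar\varepsilon)}{64\bar\varepsilon}\ge C'\varepsilon^{-1}\mathcal N(\mathbf V,\varepsilon).\qquad\square$$

**Remark 4.1.** Replacing $a$ in (4.1) by $(1+x_2^2+|z+x_1v|^2)^{-1}$ gives a smooth system. By the Cauchy–Schwarz inequality, (4.2) now holds with $\bar\varepsilon=\sqrt{2\varepsilon}$, and the rest of the argument is unchanged. If $\mathbf V$ is a cube, this yields a lower bound of order $\varepsilon^{-(m+1)/2}$. For the same system, Theorem 1 gives the upper bound $O(\varepsilon^{-(m+2)/2})$.

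## 5 - Proof of Theorem 3

**1.** We first recall why $T$ is continuous. Let $\nu(\rho)\doteq\sup_{B_\rho}T$, which tends to $0$ with $\rho$ by (H′). Fix $t_0>0$. By (1.3), all trajectories reaching the origin within time $t_0$ lie in a fixed ball. Use a nearly optimal control for $y$, starting from a nearby point $y'$. Gronwall's lemma gives
$$T(y')\le T(y)+\nu(C|y-y'|)$$
whenever $T(y)<t_0$ and $|y-y'|\le1$, with $C$ depending on $t_0$. Hence $\{T<\infty\}$ is open, $T$ is continuous on it, and the sublevel sets of $T$ are compact. By (1.3), $T$ vanishes only at the origin.

**2.** For $k\in\mathbb Z$, set
$$a_k\doteq2^k,\qquad\eta_k\doteq2^{-|k|-2}\min\{a_k,\omega(a_k)\},\qquad b_k\doteq a_k+\eta_k.$$
Then
$$a_k<b_k<a_{k+1},\qquad\sum_{j\le k}\eta_j\le\omega(a_k). \tag{5.1}$$
Let $S_k\doteq\{T\le a_k\}$. By following nearly optimal trajectories, we see that
$$T_{S_k}(y)\le(T(y)-a_k)^+. \tag{5.2}$$
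Choose $\varepsilon_k\in\,]0,1]$ so small that $T<b_k$ on the closure of $G_k\doteq\{d_{S_k}<\varepsilon_k\}$.

Apply Theorem 1 with target $S_k$, tolerance $\varepsilon_k$, and $\tau=b_{k+1}-a_k$. We obtain a feedback $U_k$ with finitely many patches, whose union we call $\mathcal D_k$. By (5.2) and parts (i) and (ii) of that theorem,
$$\{T\le b_{k+1}\}\subset\mathcal D_k\cup G_k,\qquad T\le b_{k+1}+\eta_k<a_{k+2}\quad\text{on }\mathcal D_k. \tag{5.3}$$

**3.** We next trim the patches of $U_k$ inside $G_k$. Write a patch as $\{\phi<0\}$, with $\phi$ smooth and $0$ a regular value. Let $\zeta\ge0$ be smooth, compactly supported in $G_k$, and positive on $S_k$. Replace the patch by $\{\phi+\lambda\zeta<0\}$, where $\lambda$ is a large regular value of $-\phi/\zeta$ on $\{\zeta>0\}$. Such values exist by Sard's theorem.

The new patch has smooth boundary, and its closure misses $S_k$. Nothing changes outside $G_k$. We also split each patch into its finitely many connected components. After these changes, (5.3) and the conclusions of Theorem 1 still hold, and
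$$\overline{\mathcal D}_k\subset\{a_k<T\le a_{k+2}\}. \tag{5.4}$$

**4.** Collect all the patches, placing those of $U_j$ above those of $U_k$ whenever $j<k$. By (5.4), the family is locally finite in $\Omega=\{0<T<\infty\}$. By (5.3), a point with $b_j<T\le b_{j+1}$ lies in $\mathcal D_j$. Hence the patches cover $\Omega$, and
$$\overline G_k\setminus\{0\}\subset\bigcup_{j<k}\mathcal D_j. \tag{5.5}$$
By (5.4) and (5.5), every boundary point of a patch of $U_k$ which lies in $G_k$ belongs to a higher patch. Thus (1.4) holds with empty exit set.

**5.** Let $x(\cdot)$ be a maximal solution starting at $y$. Consider times $t_1<t_2$ at which patches of the same feedback $U_k$ are active. By Lemma 1(i) and (5.5), on $[t_1,t_2]$ the curve is a solution for $U_k$ which avoids $\overline G_k$. Continue it as a solution for $U_k$, until it reaches $\overline G_k$ at some time $t_3$. By Theorem 1 and (5.2),
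$$t_3-t_1\le T(x(t_1))-a_k.$$
On the other hand, $T(x(t_2))\le t_3-t_2+b_k$. Hence
$$t_2+T(x(t_2))\le t_1+T(x(t_1))+\eta_k.$$

Each $U_k$ is active on at most one time interval, and the indices $k$ occur in decreasing order. By (5.4), the initial index $k_0$ satisfies $a_{k_0}<T(y)$. Summing the above inequalities, and using the continuity of $T$ and (5.1), we obtain
$$t+T(x(t))\le T(y)+\sum_{k\le k_0}\eta_k\le T(y)+\omega(T(y)).$$
Therefore the maximal time of existence satisfies $t^*\le T(y)+\omega(T(y))$, and the solution stays in a compact sublevel set of $T$. Its velocity is bounded, so it has a limit as $t\to t^*$. If this limit were not the origin, Lemma 1(ii) would extend the solution. $\square$

## 6 - Appendix

**Proof of Lemma 4.** We thicken a compact invariant set by mollifying a Lipschitz Lyapunov function. This is a classical device; compare [12].

**1.** Choose a nonempty compact set $Q$ with $E\subset Q\subset O$. If $O$ is connected, take $Q$ connected. Let $K_i'$ be the set of pairs $(s_0,y)\in[0,\delta]\times\mathbb R^n$ such that $W(y)\le\delta$ and (2.4) holds with $x=y$ and the index $i$. Put
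$$K_i\doteq K_i'\cup(\{0\}\times Q).$$
Since $W$ is continuous and $g_i$ is bounded, $K_i$ is compact. Moreover,
$$(s,y)\in K_i,\quad0\le\sigma\le s\quad\Longrightarrow\quad(s-\sigma,\Phi^i_\sigma y)\in K_i. \tag{6.1}$$
The projections $P_i$ of the sets $K_i$ onto $\mathbb R^n$ cover $\{W\le\delta\}$. By (6.1), each $P_i$ is connected if $Q$ is.

Set $\eta'=\eta/(2M+1)$. Choose $\rho>0$ so small that, with $\rho_1=3\rho e^{L\delta}$, we have $B(Q,2\rho_1)\subset O$ and
$$|W(x)-W(y)|\le\eta'\qquad\text{whenever }y\in\textstyle\bigcup_iP_i,\ \ |x-y|\le\rho_1. \tag{6.2}$$

**2.** Fix $i$ and define
$$\psi(x)\doteq\min_{(s,y)\in K_i}e^{(L+1)s}|x-y|.$$
This function is Lipschitz with constant $\Lambda=e^{(L+1)\delta}$. It vanishes on $P_i$ and satisfies $\psi\ge d_{P_i}$.

If $\psi(x)<3\rho<d_Q(x)$, then every minimizer $(s,y)$ has $s>0$. By (6.1) and Gronwall's lemma, $\psi(\Phi^i_\sigma x)\le e^{-\sigma}\psi(x)$ for $0\le\sigma\le s$. Hence
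$$\langle\nabla\psi,g_i\rangle\le-\psi\qquad\text{a.e. on }\{\psi<3\rho<d_Q\}. \tag{6.3}$$

Let $\tilde\psi$ be a mollification of $\psi$, with radius $\rho_0$ such that $L\Lambda\rho_0<\rho/2$. Then $|\tilde\psi-\psi|<\rho/2$. Choose a regular value $\rho'\in\,]\rho,2\rho[$ of $\tilde\psi$, and set $\Omega_i\doteq\{\tilde\psi<\rho'\}$. If $Q$ is connected, keep only the component which contains $P_i$. The set $\Omega_i$ is bounded, has smooth boundary, and satisfies
$$P_i\subset\Omega_i,\qquad\overline\Omega_i\subset\{\psi<3\rho\}.$$
This proves (i) and the last assertion of the lemma.

If $x\in\partial\Omega_i\setminus O$, the ball of radius $\rho_0$ around $x$ lies in the set appearing in (6.3). Averaging over this ball gives
$$\langle\nabla\tilde\psi(x),g_i(x)\rangle\le-\tilde\psi(x)+L\Lambda\rho_0<0,$$
which proves (ii).

**3.** Consider a trajectory of $g_i$, of duration $\sigma$, which starts at $x\in\overline\Omega_i$ and avoids $O$. There is a pair $(s,y)\in K_i$ with $|x-y|<3\rho$. Since $x\notin O$, we have $y\notin Q$, and so $(s,y)\in K_i'$.

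Up to time $s$, the trajectories from $x$ and from $y$ remain within distance $\rho_1$ of each other. In particular $\Phi^i_sx\in O$, which forces $\sigma<s$. By (2.4) and (6.2),
$$W(x)\le\delta+\eta',\qquad W(\Phi^i_\sigma x)+\sigma\le W(x)+2\eta'.$$
Add the second inequality over at most $M$ consecutive arcs, and use the first one at the initial point. Since $W\ge0$, the total duration is at most $\delta+(2M+1)\eta'=\delta+\eta$. This proves (iii). $\square$
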